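\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A short proof of the ergodic theorem for inductive means in Hadamard spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antezana, Ghiglioni and Stojanoff proved that the inductive means of an integrable function with values in a Hadamard space, taken along the orbits of an ergodic rotation of a compact abelian group, converge almost everywhere to its barycenter. We give a short proof. One summation by parts bounds the distance to the barycenter in terms of the errors in ordinary averages of Lipschitz functions, and these errors tend to zero by Birkhoff's theorem. The argument treats $L^1$ functions directly, without mollifiers or compactness, and it works for every ergodic measure-preserving map.
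\end{abstract}

\section{Introduction}

\subsection{Motivation}

Two positive definite matrices $A$ and $B$ are joined, for the distance $\delta(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|_2$, by the geodesic
$$
A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}.
$$
The \textbf{geometric mean} of $A_1,\ldots,A_p$ is the matrix $C$ that minimizes $\sum_j\delta^2(A_j,C)$. It equals $A_1\#_{1/2}A_2$ when $p=2$, but no such formula is available for larger $p$. One therefore tries to approximate it using two points at a time.

Arithmetic means satisfy $s_n=(1-\frac1n)s_{n-1}+\frac1na_n$. Reading the right-hand side as a point on a geodesic gives the \textbf{inductive means}
$$
S_1=a_1,\qquad S_n=S_{n-1}\#_{1/n}\,a_n,
$$
which make sense in every Hadamard space. Holbrook \cite{Hol} showed that they converge to the geometric mean when $a_n$ runs cyclically through $A_1,\ldots,A_p$. Lim and P\'alfia \cite{LP} extended this to Hadamard spaces.

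\subsection{About our results}

Let $G$ be a compact abelian metrizable group with its Haar probability measure, let $\tau$ be an ergodic translation of $G$, and let $(M,\delta)$ be a Hadamard space. The main theorem of Antezana, Ghiglioni and Stojanoff \cite[Theorem 3.7]{AGS} states that, for $A\in L^1(G,M)$ and almost every $h\in G$,
\begin{equation}\label{intro}
\lim_{n\to\infty}S_n\big(A(h),A(\tau h),\ldots,A(\tau^{n-1}h)\big)=\beta_A,
\end{equation}
where $\beta_A$ is the barycenter of $A$. We prove \eqref{intro} for any ergodic map of any probability space (Theorem \ref{main}). Their uniform convergence theorem for continuous $A$ then follows in a few lines (Theorem \ref{cont}).

The idea is the following. Non-positive curvature gives
$$
n\,\delta^2(S_n,\beta_A)\le\sum_{k=1}^nf_{S_k}(a_k),\qquad\text{where } f_z(x)=\delta^2(x,\beta_A)-\delta^2(x,z).
$$
Each $f_z$ has non-positive mean, so Birkhoff's theorem would finish the proof if $S_k$ did not depend on $k$. Since $S_k$ moves slowly, a summation by parts removes this obstacle. The functions $f_z$ are Lipschitz rather than quadratic in $x$, which is why a first moment is enough.

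\subsection{Comments on related works}

The closest work is \cite{AGS}. There, continuous functions are treated first, by cutting the orbit into blocks and combining the Arzel\`a--Ascoli theorem, the variance inequality and a recursion over the blocks. The $L^1$ case is then reached through Lusin's theorem, barycentric mollifiers, truncation, and the contraction property of barycenters. None of these steps is needed here. We do keep the starting point of that proof: inequality \eqref{tele2} below is a variant of \cite[Lemma 2.9]{AGS}, and this use of the curvature inequality goes back to Sturm \cite{St} and to \cite{LP}. The slow motion of $S_k$ is also used in \cite[Lemma 2.10]{AGS}.

For independent identically distributed points, almost sure convergence is due to Sturm \cite{St} in the bounded case and to Yokota \cite{Yo} in the integrable case. Pischke \cite{Pi} recently gave a quantitative proof of the latter. He also asked for a version of Birkhoff's theorem for inductive means along measure-preserving maps, and noted that the $L^1$ case would follow from the bounded one. Theorem \ref{main} and the remark after its proof provide such a version. For positive operators on a Hilbert space, an ergodic theorem for inductive means along totally ergodic maps is proved in \cite{AGLP}.

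Austin \cite{Au} and Navas \cite{Na} obtained ergodic theorems in which one takes barycenters of the empirical measures instead of inductive means. The Wasserstein distance plays a central role there, and transport costs are applied to random resolvent iterations by L\'eka and P\'alfia \cite{LeP}. Our Lemma \ref{birk} is the well-known ergodic form of Varadarajan's theorem \cite{Va}; we include its proof. Summation by parts is a classical way of handling dependent noise in stochastic approximation (see \cite{BMP}). Our contribution is to combine it with Reshetnyak's inequality in Lemma \ref{key}.

\subsection{Organization of the paper}

Section 2 recalls the textbook facts that we use and derives two inequalities for inductive means. Section 3 contains the proof of the $L^1$ theorem, followed by the continuous case.

\section{Preliminaries}

\subsection{Hadamard spaces}

\begin{fed}
A \textbf{Hadamard space} is a complete metric space $(M,\delta)$ in which any two points $x,y$ are joined by a geodesic $t\mapsto x\#_ty$, parametrized with constant speed on $[0,1]$, such that for all $z\in M$ and $t\in[0,1]$
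\begin{equation}\label{cat}
\delta^2(x\#_ty,z)\le(1-t)\delta^2(x,z)+t\,\delta^2(y,z)-t(1-t)\delta^2(x,y).
\end{equation}
\end{fed}

This is equivalent to the definition by the semiparallelogram law \cite[Proposition 2.3]{St}. Inserting $\delta(x,y)\ge|\delta(x,z)-\delta(y,z)|$ in \eqref{cat} and taking square roots gives
\begin{equation}\label{conv}
\delta(x\#_ty,z)\le(1-t)\delta(x,z)+t\,\delta(y,z).
\end{equation}
We also need Reshetnyak's quadruple inequality \cite[Proposition 2.4]{St}.

\begin{pro}\label{res}
For all $x,y,z,z'\in M$,
$$
\delta^2(x,z)-\delta^2(x,z')-\delta^2(y,z)+\delta^2(y,z')\le2\,\delta(x,y)\,\delta(z,z').
$$
In other words, $\delta^2(\cdot,z)-\delta^2(\cdot,z')$ is Lipschitz with constant $2\delta(z,z')$.
\end{pro}

\subsection{Barycenters}

As in \cite{AGS,St}, $\cP^1(M)$ consists of the Borel probability measures $\mu$ that are concentrated on a separable set and for which the functions $\delta(\cdot,y)$ are integrable. For such $\mu$, the function
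$$
z\mapsto\int[\delta^2(x,z)-\delta^2(x,y)]\,d\mu(x)
$$
has a unique minimizer $\beta_\mu$, the same for every $y\in M$, called the \textbf{barycenter} of $\mu$ \cite[Proposition 4.3]{St}. We use only its minimality:
\begin{equation}\label{min}
\int[\delta^2(x,\beta_\mu)-\delta^2(x,z)]\,d\mu(x)\le0\qquad(z\in M).
\end{equation}
Given a probability space $(\Omega,P)$, a measurable map $A:\Omega\to M$ belongs to $L^1(\Omega,M)$ if its distribution $\mu=A_*P$ belongs to $\cP^1(M)$. We then write $\beta_A=\beta_\mu$.

\subsection{The inductive mean}

For $a=(a_k)_{k\ge1}\in M^\N$, define $S_k=S_k(a)$ by $S_0=a_1$ and $S_k=S_{k-1}\#_{1/k}\,a_k$ for $k\ge1$. Thus $S_1=a_1$. Since $S_{k+1}$ divides the geodesic from $S_k$ to $a_{k+1}$ in the ratio $1:k$,
\begin{equation}\label{step}
k\,\delta(S_k,S_{k+1})=\delta(S_{k+1},a_{k+1}).
\end{equation}

\begin{lem}
For all $a\in M^\N$, $z\in M$ and $n\ge1$,
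\begin{align}
n\,\delta(S_n,z)&\le\sum_{k=1}^n\delta(a_k,z),\label{tele1}\\
n\,\delta^2(S_n,z)&\le\sum_{k=1}^n\big[\delta^2(a_k,z)-\delta^2(a_k,S_k)\big].\label{tele2}
\end{align}
\end{lem}

\begin{proof}
Take $t=1/k$ in \eqref{conv} and \eqref{cat}, and multiply by $k$:
\begin{align*}
k\,\delta(S_k,z)-(k-1)\,\delta(S_{k-1},z)&\le\delta(a_k,z),\\
k\,\delta^2(S_k,z)-(k-1)\,\delta^2(S_{k-1},z)&\le\delta^2(a_k,z)-(1-\tfrac1k)\,\delta^2(a_k,S_{k-1}).
\end{align*}
Now use $(1-\frac1k)\delta^2(a_k,S_{k-1})\ge(1-\frac1k)^2\delta^2(a_k,S_{k-1})=\delta^2(a_k,S_k)$, and sum over $k=1,\ldots,n$.
\end{proof}

\section{Ergodic theorems for inductive means}

\subsection{Framework and notation}

Let $M$ be a Hadamard space and let $\tau$ be an ergodic measure-preserving map of a probability space $(\Omega,P)$. For $A:\Omega\to M$ and $\omega\in\Omega$, put
$$
a^\tau(\omega)=\big(A(\omega),A(\tau\omega),A(\tau^2\omega),\ldots\big).
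$$
Starting the orbit at $\tau\omega$ would make no difference below, because $\tau$ preserves $P$.

For $a\in M^\N$ and $\mu\in\cP^1(M)$, define
$$
w_n=w_n(a,\mu)=\sup\Big\{\Big|\frac1n\sum_{k=1}^nf(a_k)-\int f\,d\mu\Big|\ :\ f:M\to\R\text{ is $1$-Lipschitz}\Big\}.
$$
Adding a constant to $f$ changes nothing, so we may require $f$ to vanish at a given point $y$. Then $|f|\le\delta(\cdot,y)$, which shows that $w_n<\infty$. (This number is the $1$-Wasserstein distance from $\mu$ to the empirical measure, but we use only the definition above.)

\subsection{The $L^1$ case}

\begin{teo}\label{main}
If $A\in L^1(\Omega,M)$, then $\displaystyle\lim_{n\to\infty}S_n(a^\tau(\omega))=\beta_A$ for almost every $\omega\in\Omega$.
\end{teo}

The proof rests on two lemmas. The first involves no dynamics, and the second involves no curvature.

\begin{lem}\label{key}
Let $a\in M^\N$, $\mu\in\cP^1(M)$ and $\beta=\beta_\mu$. For every $n\ge1$,
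\begin{equation}\label{est}
\delta^2(S_n,\beta)\le2w_n\,\delta(S_n,\beta)+\frac2n\sum_{k=1}^{n-1}w_k\,\delta(S_{k+1},a_{k+1}).
\end{equation}
\end{lem}

\begin{proof}
For $z\in M$ and $k\ge0$, set
$$
f_z(x)=\delta^2(x,\beta)-\delta^2(x,z),\qquad E_k(z)=\sum_{j=1}^kf_z(a_j)-k\int f_z\,d\mu.
$$
Note that $E_0=0$ and $E_k(\beta)=0$. By Proposition \ref{res}, $f_z-f_{z'}$ is Lipschitz with constant $2\delta(z,z')$, so for $k\ge1$
\begin{equation}\label{lip}
|E_k(z)-E_k(z')|\le2k\,w_k\,\delta(z,z').
\end{equation}
By \eqref{min} we have $\int f_z\,d\mu\le0$, and hence $f_z(a_k)\le E_k(z)-E_{k-1}(z)$ for every $z$. Starting from \eqref{tele2} and summing by parts, we obtain
\begin{align*}
n\,\delta^2(S_n,\beta)&\le\sum_{k=1}^nf_{S_k}(a_k)\le\sum_{k=1}^n\big[E_k(S_k)-E_{k-1}(S_k)\big]\\
&=\big[E_n(S_n)-E_n(\beta)\big]+\sum_{k=1}^{n-1}\big[E_k(S_k)-E_k(S_{k+1})\big]\\
&\le2n\,w_n\,\delta(S_n,\beta)+2\sum_{k=1}^{n-1}k\,w_k\,\delta(S_k,S_{k+1}),
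\end{align*}
where the last step is \eqref{lip}. Apply \eqref{step} and divide by $n$.
\end{proof}

\begin{lem}\label{birk}
Let $A\in L^1(\Omega,M)$ and $\mu=A_*P$. Then $w_n(a^\tau(\omega),\mu)\to0$ for almost every $\omega$.
\end{lem}

\begin{proof}
Choose $x_1,x_2,\ldots$ dense in a set of full $\mu$-measure, and let $\rho_r(x)=\min_{i\le r}\delta(x,x_i)$. By dominated convergence, $\int\rho_r\,d\mu\to0$ as $r\to\infty$. Partition $M$ into Borel sets $V_{r,1},\ldots,V_{r,r}$ according to the first index that attains the minimum.

Let $\mu_n$ be the probability measure that gives mass $1/n$ to each of the first $n$ terms of $a^\tau(\omega)$. By Birkhoff's theorem, for almost every $\omega$ we have $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$ for all of the countably many functions $\varphi=\rho_r$ and $\varphi=\one_{V_{r,i}}$. Fix such an $\omega$.

If $f$ is $1$-Lipschitz and $f(x_1)=0$, then $|f-\sum_{i\le r}f(x_i)\one_{V_{r,i}}|\le\rho_r$ and $|f(x_i)|\le\delta(x_i,x_1)$. Therefore
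$$
w_n\le\int\rho_r\,d\mu_n+\int\rho_r\,d\mu+\sum_{i=1}^r\delta(x_i,x_1)\,\big|\mu_n(V_{r,i})-\mu(V_{r,i})\big|.
$$
Hence $\limsup_nw_n\le2\int\rho_r\,d\mu$ for every $r$, and so $w_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu=A_*P$ and $\beta=\beta_\mu$. By Lemma \ref{birk}, it is enough to show that $S_n(a)\to\beta$ for every sequence $a$ with $w_n(a,\mu)\to0$. Put $R=\int\delta(x,\beta)\,d\mu(x)+\sup_nw_n$, which is finite. By \eqref{tele1}, and because $\delta(\cdot,\beta)$ is $1$-Lipschitz,
$$
\delta(S_n,\beta)\le\frac1n\sum_{k=1}^n\delta(a_k,\beta)\le R\qquad(n\ge1).
$$
The triangle inequality then gives $\sum_{k=1}^n\delta(S_k,a_k)\le2Rn$. Splitting the sum in \eqref{est} at a fixed index $N$, we get for $n>N$
$$
\delta^2(S_n,\beta)\le2R\,w_n+\frac2n\sum_{k=1}^{N-1}w_k\,\delta(S_{k+1},a_{k+1})+4R\sup_{k\ge N}w_k.
$$
Let $n\to\infty$ and then $N\to\infty$.
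\end{proof}

\begin{rem}
Ergodicity serves only to identify the limit. Suppose that $\tau$ merely preserves $P$. Since $\mu$ is concentrated on a complete separable subspace of $M$, the map $A$ has a regular conditional distribution $\mu_\omega$ given the invariant $\sigma$-algebra. For almost every $\omega$, the measure $\mu_\omega$ belongs to $\cP^1(M)$ and is concentrated on the closure of $\{x_i\}$, and the Birkhoff limits in the proof of Lemma \ref{birk} are $\int\varphi\,d\mu_\omega$. That proof then gives $w_n(a^\tau(\omega),\mu_\omega)\to0$, and so $S_n(a^\tau(\omega))\to\beta_{\mu_\omega}$ almost everywhere.
\end{rem}

\subsection{The continuous case}

The same two lemmas recover \cite[Theorem 3.1]{AGS}.

\begin{teo}\label{cont}
Let $\tau$ be an ergodic translation of a compact abelian metrizable group $G$, and let $A:G\to M$ be continuous. Then $S_n(a^\tau(h))\to\beta_A$ uniformly in $h\in G$.
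\end{teo}

\begin{proof}
Let $\mu$ be the distribution of $A$ under the Haar measure, and write $w_n(h)=w_n(a^\tau(h),\mu)$. The functions $w_n$ are equicontinuous, because
$$
|w_n(h)-w_n(h')|\le\sup_{u\in G}\delta\big(A(u+h),A(u+h')\big).
$$
By Lemma \ref{birk} they tend to zero on a set of full Haar measure, which is dense. Hence $\overline w_n=\max_hw_n(h)\to0$. With $R=\max_h\delta(A(h),\beta_A)$, inequalities \eqref{tele1} and \eqref{est} give
$$
\sup_{h\in G}\delta^2\big(S_n(a^\tau(h)),\beta_A\big)\le2R\,\overline w_n+\frac{4R}{n}\sum_{k=1}^{n-1}\overline w_k,
$$
and the right-hand side tends to zero.
\end{proof}

\end{document}
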